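\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dr}{\partial_r}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bN}{\bm{N}}

\begin{document}

\begin{center}
{\Large\bf A direct proof of well-posedness\\[0.5ex]
for the motion of an inextensible hanging string}
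\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Iguchi and Takayama proved that the equations of an inextensible string with one fixed end and one free end are locally well-posed in weighted Sobolev spaces $X^m$, $m\geq4$, provided that the tension satisfies a stability condition.
We give a short and self-contained proof of their theorem.
The tangent vector of the string, viewed as a radial function on a four-dimensional ball, solves a non-degenerate wave equation with a Neumann condition.
One multiplier estimate for this equation makes the Picard iteration converge for every $m\geq4$, the critical index included.
The equations need not be quasilinearized, and the initial data need not be approximated by smoother compatible data.
\end{abstract}

%-----------------------------------------------------------------------
\section{Introduction}
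This paper concerns an inextensible string of unit length which is attached to the origin of $\mathbb{R}^3$ and moves in a constant gravitational field $\bg$, where $|\bg|=1$ or $\bg=\bm{0}$.
Let $s\in I=(0,1)$ be the arc length from the free end, $\bx(s,t)$ the position, and $\tau(s,t)$ the tension.
With a dot for $\dt$ and a prime for $\ds$, the two unknowns obey
\begin{equation}\label{Eq}
\ddot{\bx}-(\tau\bx')'=\bg, \qquad |\bx'|=1 \qquad\mbox{in}\quad I\times(0,T),
\end{equation}
together with the boundary conditions
\begin{equation}\label{BC}
\bx(1,t)=\bm{0}, \qquad \tau(0,t)=0
\end{equation}
and the initial conditions
\begin{equation}\label{IC}
(\bx,\dot{\bx})|_{t=0}=(\bx_0^\ini,\bx_1^\ini).
\end{equation}
The constraint $|\bx'|=1$ forces the tension to solve, at each time, the two-point problem
\begin{equation}\label{BVP}
-\tau''+|\bx''|^2\tau=|\dot{\bx}'|^2 \quad\mbox{in}\ I, \qquad
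\tau|_{s=0}=0, \qquad (\tau'+\bg\cdot\bx')|_{s=1}=0.
\end{equation}
In particular the data determine the initial tension $\tau_0^\ini$.
Thus \eqref{Eq} is a wave equation whose coefficient depends nonlocally on the solution and vanishes at the free end.
We look for solutions which satisfy the stability condition
\begin{equation}\label{SC}
\tau(s,t)\geq c_0s \qquad\mbox{in}\quad I\times(0,T).
\end{equation}

\medskip
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Iguchi and Takayama {\cite[Theorem 1.1]{IT3}}]\label{th:main}
Let $m\geq4$ be an integer and let $M_0,c_0>0$.
There is a time $T=T(m,M_0,c_0)>0$ with the following property.
Suppose that
\begin{equation}\label{CondID}
\begin{cases}
 \|\bx_0^\ini\|_{X^m}+\|\bx_1^\ini\|_{X^{m-1}}\leq M_0, \\
 |\bx_0^{\ini\prime}|=1, \quad \bx_0^{\ini\prime}\cdot\bx_1^{\ini\prime}=0, \quad \tau_0^\ini\geq2c_0s \quad\mbox{in}\quad I,
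\end{cases}
\end{equation}
and that the data are compatible up to order $m-1$.
Then \eqref{Eq}--\eqref{IC} has exactly one solution $(\bx,\tau)$ for which $\bx\in\sX_T^m$ and \eqref{SC} holds.
Its tension satisfies $\tau'\in\sX_T^{m-1,*}$ if $m\geq5$, and $\tau'\in\sX_T^{3,*,\epsilon}$ for every $\epsilon>0$ if $m=4$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(1)]
The function spaces and the compatibility conditions are those of \cite{IT3}.
They are recalled in Section \ref{sect:spaces} and Definition \ref{def:CC}.
\item[(2)]
The first existence theorem is due to Reeken \cite{Reeken}, who treated an infinite string near equilibrium by the Nash--Moser method.
For $\bg=\bm{0}$, Preston \cite{Preston} obtained a unique solution in $L^\infty(0,T;X^4)\cap W^{1,\infty}(0,T;X^3)$ as a limit of discrete chains.
The closed string, which has neither a boundary nor a degeneracy, was treated recently in \cite{IT4}.
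\end{enumerate}
\end{remark}

The original proof of Theorem \ref{th:main} extends over three papers.
A priori estimates and uniqueness are in \cite{IT1}.
The linearized problem is solved in \cite{IT2}, with a loss of two derivatives.
In \cite{IT3} the loss is removed for $m\geq6$ by passing to a quasilinear system for $(\bx,\ddot{\bx},\tau,\ddot{\tau})$.
The cases $m=5$ and $m=4$ are then reached by compactness.
This requires smooth approximations of the data which satisfy the constraints and nonlocal compatibility conditions of higher order, and a further argument for continuity in time.

\medskip
We avoid these steps by a change of unknowns.
Put $\bu=\bx'$ and $\mu=\tau/s$, and regard functions of $s$ as radial functions on the ball
\[
B=\{y\in\mathbb{R}^4 : |y|<2\}, \qquad s=\tfrac14r^2, \qquad r=|y|.
\]
The free end becomes the center, and the fixed end becomes $\Gamma=\partial B$.
For radial functions,
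\begin{equation}\label{Dict}
\Delta v=(sv)'', \qquad \nabla v\cdot\nabla w=sv'w', \qquad \dr v|_\Gamma=v'(1), \qquad \int_Bv\dd y=16\pi^2\int_0^1v\,s\dd s.
\end{equation}
Hence \eqref{BVP} turns into the Robin problem
\begin{equation}\label{Robin}
-\Delta\mu+|\nabla\bu|^2\mu=|\dot{\bu}|^2 \quad\mbox{in}\ B, \qquad
\dr\mu+\mu=-\bg\cdot\bu \quad\mbox{on}\ \Gamma.
\end{equation}
Denote its solution by $\mu=\mu[\bu]$ and set
\[
\bN[\bu]=2(\nabla\mu\cdot\nabla)\bu+(\mu|\nabla\bu|^2-|\dot{\bu}|^2)\bu.
\]
For any radial $\bu$, of unit length or not, $\tau=s\mu[\bu]$ satisfies
\begin{equation}\label{Id}
(\tau\bu)''=\mu\Delta\bu+\bN[\bu], \qquad
(\tau\bu)'|_{s=1}=\bigl(\mu\dr\bu-(\bg\cdot\bu)\bu\bigr)\big|_\Gamma.
\end{equation}
Since \eqref{Eq} and \eqref{BC} give $\ddot{\bu}=(\tau\bu)''$ and $(\tau\bu)'|_{s=1}=-\bg$, we are led to
\begin{equation}\label{Wave}
\begin{cases}
 \ddot{\bu}-\mu[\bu]\Delta\bu=\bN[\bu] &\mbox{in}\quad B\times(0,T), \\
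 \mu[\bu]\dr\bu=(\bg\cdot\bu)\bu-\bg &\mbox{on}\quad \Gamma\times(0,T), \\
 (\bu,\dot{\bu})|_{t=0}=(\bx_0^{\ini\prime},\bx_1^{\ini\prime}).
\end{cases}
\end{equation}
Condition \eqref{SC} now reads $\mu\geq c_0$, and $\bx\in X^m$ corresponds to $\bu\in H^n(B)$ with $n=m-1$.

\medskip
The gain is that an $H^n$ estimate for \eqref{Wave} involves only $n-1$ time derivatives of $\mu$, which is exactly the number that \eqref{Robin} supplies.
Two difficulties remain.
After $n-1$ differentiations in time the Neumann datum is merely bounded, which is too little for the usual energy identity.
Moreover, for $n=3$ the product $|\dot{\bu}|^2$ just fails to lie in $H^2(B)$, because $\dot{\bu}$ may be unbounded at the center.
Both are overcome by adding to the energy multiplier $\dt$ a small multiple of $(\sqrt{r}-r)\dr$.
This field points inward on $\Gamma$, which controls the trace of the time derivative, and it expands at the rate $r^{-1/2}$ near the center, which allows a weight on the forcing term.
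With the resulting estimate, Lemma \ref{lem:EE}, we solve \eqref{Wave} by the contraction principle, directly from the given data.

\medskip
The individual devices have precedents.
Preston \cite[Section 2.1]{Preston} wrote the planar problem without gravity in terms of the tangent angle and remarked that his estimates could be carried out in that form.
Takayama \cite{Takayama} removed the degeneracy of the linear equation by lifting the position to a two-dimensional disc, and Makino \cite{Makino} used a radial Laplacian in a similar way for a gas bordering on vacuum.
The estimate at the center is of Morawetz and Keel--Smith--Sogge type \cite{KSS}.
Such estimates were applied to radial quasilinear waves of low regularity by Hidano, Wang, and Yokoyama \cite{HWY}, and in four dimensions by Liu and Wang \cite{LW}.
Controlling boundary traces by a radial multiplier is Rellich's method; see \cite{LLT}.
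We also follow the familiar practice of recovering space derivatives from time derivatives by elliptic estimates \cite{DH}, and of combining a bound in a high norm with contraction in a low norm \cite{Majda}.
Our contribution is to formulate the problem as \eqref{Robin} and \eqref{Wave} and to show that this system can be iterated without loss.
No result of the papers just cited is used in the proof, which relies only on textbook facts about Sobolev spaces and the Laplacian on a ball.

\medskip
The paper is arranged as follows.
Section \ref{sect:pre} identifies the weighted spaces with Sobolev spaces on $B$ and estimates products and the tension.
Section \ref{sect:CC} states the compatibility conditions and constructs the starting point of the iteration.
Section \ref{sect:LP} treats the linear Neumann problem.
Theorem \ref{th:main} is proved in Section \ref{sect:Proof}.

\medskip
\noindent
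{\bf Notation}. \
The spaces $L^p$, $W^{k,p}$, $H^k$ and the pairing $(v,w)=\int_Bvw\dd y$ refer to $B$ unless another domain is shown.
We write $\nabla^lv$ for the tensor of all space derivatives of order $l$, and $\partial^\alpha$ for derivatives in $(t,y)$.
We put $Q=B\times(0,T)$ and $\sE[v](t)=\|v(t)\|_{H^1}^2+\|\dot{v}(t)\|_{L^2}^2$.
Throughout, $n=m-1\geq3$ and $0<T\leq1$.
Constants $C(\cdots)$, and those implied by $\lesssim$ and $\simeq$, may depend on indices such as $m$, $k$, $\epsilon$, but never on $T$.

%-----------------------------------------------------------------------
\section{Preliminaries}\label{sect:pre}

\subsection{Function spaces}\label{sect:spaces}
The spaces on $I$ which occur in Theorem \ref{th:main} are defined by the norms
\begin{align*}
\|x\|_{X^k}^2 &= \textstyle\sum_{j=0}^k\|s^{\max\{j-k/2,\,0\}}\ds^jx\|_{L^2(I)}^2, \\
\|x\|_{X_\epsilon^1}^2 &= \|s^\epsilon x\|_{L^\infty(I)}^2+\|s^{\frac12+\epsilon}x'\|_{L^2(I)}^2, \\
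\|x\|_{X_\epsilon^2}^2 &= \|x\|_{L^\infty(I)}^2+\|s^\epsilon x'\|_{L^2(I)}^2+\|s^{1+\epsilon}x''\|_{L^2(I)}^2, \\
\|x\|_{X_\epsilon^3}^2 &= \|x\|_{L^\infty(I)}^2+\|s^\epsilon x'\|_{L^\infty(I)}^2
 +\|s^{\frac12+\epsilon}x''\|_{L^2(I)}^2+\|s^{\frac32+\epsilon}x'''\|_{L^2(I)}^2.
\end{align*}
The class $\sX_T^k$ is the intersection of the spaces $C^j([0,T];X^{k-j})$ over $0\leq j\leq k$, and $\sX_T^{k,*}$ is their intersection over $0\leq j\leq k-1$.
Finally, $\sX_T^{3,*,\epsilon}=\bigcap_{j=0}^2C^j([0,T];X_\epsilon^{3-j})$.
This class grows with $\epsilon$, so we may and do assume $0<\epsilon\leq\frac14$.

The next lemma is our only contact with these norms.
For equivalences of the kind in (i), see \cite[Proposition 3.2]{Takayama} and \cite{Ostermann}.
Here and in Lemma \ref{lem:prod} it suffices to compute derivatives for $r>0$, since the set $\{r=0\}$ has codimension four and is removable for Sobolev functions.

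\begin{lemma}\label{lem:lift}
Let $x$ be a function on $I$, and regard $x'$ as a radial function on $B$.
\begin{enumerate}
\item[\rm(i)] $\|x\|_{X^{k+1}}\simeq|x(1)|+\|x'\|_{H^k}$ for $k\geq0$.
\item[\rm(ii)] $\|x\|_{X_\epsilon^{k+1}}\lesssim|x(1)|+\sum_{l\leq k}\|r^\epsilon\nabla^lx'\|_{L^2}$ for $k=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $(s^{2\beta+1}h^2)'$ over $(\delta,1)$, using the Cauchy--Schwarz inequality, and letting $\delta\to0$, we get Hardy's inequality
\begin{equation}\label{Hardy}
\|s^\beta h\|_{L^2(I)}\lesssim|h(1)|+\|s^{\beta+1}h'\|_{L^2(I)} \qquad (\beta>-\tfrac12).
\end{equation}
For $\eta\geq0$ put $A_\eta=\sum_{j\leq k}|\ds^jx(1)|+\|s^{\frac{k+1}{2}+\eta}\ds^{k+1}x\|_{L^2(I)}$.
Applying \eqref{Hardy} $k+1-j$ times gives
\begin{equation}\label{Hardy2}
\|s^\beta\ds^jx\|_{L^2(I)}\lesssim A_\eta \qquad\mbox{if}\quad j\leq k+1, \quad \beta>-\tfrac12, \quad \beta\geq j-\tfrac{k+1}{2}+\eta.
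\end{equation}
This and the Sobolev inequality on $(\frac12,1)$ show that $\|x\|_{X^{k+1}}\simeq A_0$.
By the chain rule, $|\nabla^lx'|\lesssim\sum_{l/2\leq j\leq l}s^{j-l/2}|\ds^{j+1}x|$, so \eqref{Dict} and \eqref{Hardy2} yield $\|x'\|_{H^k}\lesssim A_0$.
In the other direction, $\partial_{y_1}+\mathrm{i}\partial_{y_2}$ annihilates $y_1+\mathrm{i}y_2$, whence
\[
(\partial_{y_1}+\mathrm{i}\partial_{y_2})^kx'=2^{-k}(y_1+\mathrm{i}y_2)^k\ds^{k+1}x.
\]
Integrating in polar coordinates, and using the Sobolev inequality near $s=1$ for the boundary values, we find $A_\eta\lesssim|x(1)|+\sum_{l\leq k}\|r^\eta\nabla^lx'\|_{L^2}$.
This proves (i).

For (ii) it remains to check that $\|x\|_{X_\epsilon^{k+1}}\lesssim A_\epsilon$.
The $L^2$ terms are covered by \eqref{Hardy2}.
So are the $L^\infty$ terms, because $h(s)=h(1)-\int_s^1h'$ implies
\[
\|s^\epsilon h\|_{L^\infty(I)}\lesssim|h(1)|+\|s^{\frac12+\epsilon}h'\|_{L^2(I)}, \qquad
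\|h\|_{L^\infty(I)}\lesssim|h(1)|+\|s^\epsilon h'\|_{L^2(I)}. \qedhere
\]
\end{proof}

For radial $v$, the trace theorem, \eqref{Dict}, and \eqref{Hardy} with $\beta=0$ also give
\begin{equation}\label{Trace}
\bigl|v|_\Gamma\bigr|+\|r^{-1}v\|_{L^2}+\|(sv)'\|_{L^2(I)}\lesssim\|v\|_{H^1}.
\end{equation}

Given a Banach space $E$ of functions on $B$, let
\[
\sW^k(E)=\{F : \partial^\alpha F\in L^\infty(0,T;E)\ \mbox{for}\ |\alpha|\leq k\}
\]
with its natural norm, and let $\sC^k(E)$ be the subspace in which these derivatives belong to $C([0,T];E)$.
We omit $E$ when $E=L^2$, and we write $L_\epsilon^2$ for the space with norm $\|r^\epsilon F\|_{L^2}$.
A radial element of $\sW^k$ is of class $C^{k-1}$ in $(s,t)\in(0,1]\times[0,T]$, by the one-dimensional Sobolev inequality.
In four dimensions we have the embeddings
\[
H^1\subset L^4, \qquad H^3\subset L^\infty, \qquad L_\epsilon^2\subset L^{8/5}, \qquad W^{2,8/5}\subset W^{1,8/3}\subset H^1\cap L^8,
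\]
the third because $r^{-1/4}\in L^8$.
They will be used without comment.

\subsection{Calculus inequalities}

\begin{lemma}\label{lem:radial}
Let $v$ be a radial function on $B$, and let $k,l\geq0$, $\delta>0$, and $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] $\|r^\delta\nabla^lv\|_{L^\infty}\lesssim\|\nabla^lv\|_{H^2}$ and $\|\nabla v\|_{L^\infty}\lesssim\|v\|_{H^3}$.
\item[\rm(ii)] If $v\in L^p$ and $\Delta v\in W^{k,p}$, then $\|v\|_{W^{k+2,p}}\lesssim\|\Delta v\|_{W^{k,p}}+\|v\|_{L^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G=|\nabla^lv|$ is radial and $\|G\|_{W^{1,4}}\lesssim\|\nabla^lv\|_{H^2}$.
H\"older's inequality gives $|G(r)-G(2)|\lesssim(\log\frac2r)^{3/4}\|\nabla G\|_{L^4}$, and the first bound follows.
The second follows from $r^3|\dr v|\lesssim\int_{|y|<r}|\Delta v|\dd y\lesssim r^3\|\Delta v\|_{L^4}$.

For (ii), recall that $\Delta\colon W^{k+2,p}\cap W_0^{1,p}\to W^{k,p}$ is an isomorphism \cite[Chapter 9]{GT}.
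The preimage of $\Delta v$ differs from $v$ by a radial harmonic function, that is, by a constant.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $k\geq2$.
Suppose that each of $F_1,\ldots,F_J\in\sW^k$ is a radial function or the gradient of one, and let $P$ be a product of one component of each.
Then
\[
\|P\|_{\sW^k(L_\epsilon^2)}\lesssim\|F_1\|_{\sW^k}\cdots\|F_J\|_{\sW^k},
\]
and $L_\epsilon^2$ may be replaced by $L^2$ if $k\geq3$.
For radial $v$ we also have $\||\nabla v|^2\|_{\sW^k}\lesssim\|v\|_{\sW^{k+1}}^2$.
The same statements hold with $\sC$ in place of $\sW$.
\end{lemma}

\begin{proof}
Fix $t$ and consider a term $\prod_i\partial^{\alpha_i}F_i$ of the Leibniz formula, where $\sum_i|\alpha_i|\leq k$.
A factor of order $k$ lies in $L^2$, and one of order $k-1$ lies in $L^4$.
A factor of lower order is $O(r^{-\delta})$ for every $\delta>0$, by Lemma \ref{lem:radial}(i).
We take $\delta=\epsilon/J$.

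Suppose that there is a factor of order $k$, or that there are two of order $k-1$, which forces $k=2$.
Then the term is a function in $L^2$ times undifferentiated factors, so it lies in $L_\epsilon^2$.
It lies in $L^2$ if the $F_i$ are bounded, as they are when $k\geq3$ or when $F_i=\nabla v$ with $v\in\sW^3$.
In all other cases the term is a function in $L^4$ times $O(r^{-\epsilon})$, so it lies in $L^2$.
These bounds are multilinear, and applying them to differences between two times proves the last assertion.
\end{proof}

The following lemma will provide the smallness needed for short times.

\begin{lemma}\label{lem:time}
Let $(p,q)=(8,\infty)$ or $(\frac85,2)$.
Then $\sW^{k+1}(L^p)\subset\sC^k(L^q)$ continuously, and
\[
\|\partial^\alpha F(t)-\partial^\alpha F(t')\|_{L^q}\lesssim|t-t'|^{\frac12}\|F\|_{\sW^{k+1}(L^p)} \qquad (|\alpha|\leq k).
\]
In particular $\sW^{k+1}(L^8)\subset C^k(\overline{Q})$.
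\end{lemma}

\begin{proof}
The function $\partial^\alpha F$ is bounded in $W^{1,p}$ and Lipschitz in time with values in $L^p$.
For both pairs we have the Gagliardo--Nirenberg inequality $\|G\|_{L^q}^2\lesssim\|G\|_{L^p}\|G\|_{W^{1,p}}$, and the claims follow.
\end{proof}

\subsection{Boundary value problem for the tension}

\begin{lemma}\label{lem:mu}
Let $\bu$ be radial with $\|\bu\|_{\sW^n}\leq R$.
At each time \eqref{Robin} has a unique weak solution $\mu=\mu[\bu]$ in $H^1$.
It is radial, and
\begin{equation}\label{EstMu}
\|\mu\|_{\sW^{n-1}(W^{2,8/5})}+\|\bN[\bu]\|_{\sW^{n-1}(L^{8/5})}\leq C(R).
\end{equation}
If $\bu\in\sC^n$, then $\mu\in\sC^{n-1}(W^{2,8/5})$.
If $\tilde{\bu}$ is also radial with $\|\tilde{\bu}\|_{\sW^n}\leq R$, then
\begin{equation}\label{LipMu}
\|(\mu[\bu]-\mu[\tilde{\bu}])(t)\|_{H^1}^2\leq C(R)\,\sE[\bu-\tilde{\bu}](t).
\end{equation}
\end{lemma}

\begin{proof}
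The weak form of \eqref{Robin} is $A(t)\mu=\Lambda(t)$ in $(H^1)^*$, where
\[
\langle A\mu,\psi\rangle=(\nabla\mu,\nabla\psi)+(|\nabla\bu|^2\mu,\psi)+\int_\Gamma\mu\psi, \qquad
\langle\Lambda,\psi\rangle=(|\dot{\bu}|^2,\psi)-\int_\Gamma(\bg\cdot\bu)\psi.
\]
By Lemma \ref{lem:prod}, $|\nabla\bu|^2\in\sW^{n-1}$ and $|\dot{\bu}|^2\in\sW^{n-1}(L^{8/5})$.
Hence $A$ and $\Lambda$ are of class $W^{n-1,\infty}$ in time, with values in $\mathscr{L}(H^1,(H^1)^*)$ and $(H^1)^*$.
The form $A(t)$ is coercive with an absolute constant, so $A(t)^{-1}$ exists and is uniformly bounded by the Lax--Milgram theorem.
Therefore $\mu=A^{-1}\Lambda\in W^{n-1,\infty}(0,T;H^1)$, and $\mu$ is radial by uniqueness.

We now use the equation $\Delta\mu=\mu|\nabla\bu|^2-|\dot{\bu}|^2$.
Since $\nabla\bu$ is bounded, the right-hand side is bounded in $L^2$.
So $\mu$ is bounded in $H^2$ by Lemma \ref{lem:radial}(ii), and $\mu\in\sW^2$.
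Suppose that $\mu\in\sW^k$ for some $k$ with $2\leq k\leq n-1$.
Then $\Delta\mu\in\sW^k(L^{8/5})$ by Lemma \ref{lem:prod}, and Lemma \ref{lem:radial}(ii), applied to each $\dt^j\mu$, gives $\mu\in\sW^k(W^{2,8/5})\subset\sW^k(H^1)$.
If $k<n-1$, then $\dt^{k+1}\mu$ is also bounded in $L^2$, so $\mu\in\sW^{k+1}$.
Induction gives the bound for $\mu$ in \eqref{EstMu}.
Every step preserves continuity in time when $\bu\in\sC^n$.
The bound for $\bN[\bu]$ follows from Lemma \ref{lem:prod}, since $\mu,\nabla\mu,\bu,\dot{\bu},\nabla\bu\in\sW^{n-1}$.

Finally, with $\tilde{\mu}=\mu[\tilde{\bu}]$ we have
\[
\langle A(\mu-\tilde{\mu}),\psi\rangle
=\bigl(|\dot{\bu}|^2-|\dt\tilde{\bu}|^2-(|\nabla\bu|^2-|\nabla\tilde{\bu}|^2)\tilde{\mu},\psi\bigr)-\int_\Gamma\bg\cdot(\bu-\tilde{\bu})\psi.
\]
Here $\tilde{\mu}$ is bounded, and the first derivatives of $\bu+\tilde{\bu}$ are bounded in $L^4$.
The right-hand side is thus at most $C(R)\sE[\bu-\tilde{\bu}]^{1/2}\|\psi\|_{H^1}$, which proves \eqref{LipMu}.
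\end{proof}

By \eqref{EstMu} and Lemma \ref{lem:time},
\begin{equation}\label{EstMu2}
\|\mu[\bu]\|_{C^{n-2}(\overline{Q})}+\|\bN[\bu]\|_{\sC^{n-2}}\leq C(R).
\end{equation}
In view of \eqref{Dict}, $\tau=s\mu[\bu]$ therefore solves \eqref{BVP} with $\bx'=\bu$.
For $s>0$ all terms in \eqref{BVP} are of class $C^{n-2}$, and $\dt^j\tau=O(s)$ for $j\leq n-2$.
So this problem may be differentiated $n-2$ times in $t$.

\begin{remark}\label{re:unique}
If $V\geq0$, then a solution $\theta\in C([0,1])\cap C^2((0,1])$ of $-\theta''+V\theta=h$ is determined by $\theta(0)$ and $\theta'(1)$.
Indeed, the square of the difference of two such solutions is convex, vanishes at $0$, and has zero derivative at $1$, so it vanishes identically.
\end{remark}

%-----------------------------------------------------------------------
\section{Compatibility conditions}\label{sect:CC}
If $\dt^j$ is applied formally to \eqref{BVP} and \eqref{Eq} at $t=0$, one obtains a recursion for the values $\tau_j^\ini$ and $\bx_j^\ini$ that $\dt^j\tau$ and $\dt^j\bx$ must take there.
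For $j=0,1,\ldots$, one first finds $\tau_j^\ini$ from
\begin{equation}\label{RecTau}
\begin{cases}
\displaystyle
 -\tau_j^{\ini\prime\prime}+\sum_{j_0+j_1+j_2=j}\frac{j!}{j_0!j_1!j_2!}(\bx_{j_1}^{\ini\prime\prime}\cdot\bx_{j_2}^{\ini\prime\prime})\tau_{j_0}^\ini
 =\sum_{i=0}^j\binom{j}{i}\bx_{i+1}^{\ini\prime}\cdot\bx_{j-i+1}^{\ini\prime}, \\[1ex]
 \tau_j^\ini(0)=0, \qquad \tau_j^{\ini\prime}(1)=-\bg\cdot\bx_j^{\ini\prime}(1),
\end{cases}
\end{equation}
and then sets
\begin{equation}\label{RecX}
\bx_{j+2}^\ini=\sum_{i=0}^j\binom{j}{i}(\tau_i^\ini\bx_{j-i}^{\ini\prime})'+\delta_{j0}\,\bg.
\end{equation}

\begin{definition}\label{def:CC}
The data are \emph{compatible up to order $m-1$} if $\bx_j^\ini(1)=\bm{0}$ for $0\leq j\leq m-1$.
\end{definition}

The recursion needs no estimates of its own, because it can be read off from Lemma \ref{lem:mu}.

\begin{lemma}\label{lem:U}
Assume the first line of \eqref{CondID}.
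Then \eqref{RecTau} and \eqref{RecX} define $\tau_j^\ini$ and $\bx_{j+2}^\ini$ for $0\leq j\leq n-2$, and there is a radial $\bU\in\sC^n$ such that
\[
\|\bU\|_{\sC^n}\leq C(M_0), \qquad \dt^j\bU|_{t=0}=\bx_j^{\ini\prime} \quad (0\leq j\leq n).
\]
Moreover, if $\bu\in\sW^n$ is radial and $\dt^j\bu|_{t=0}=\bx_j^{\ini\prime}$ for $0\leq j\leq n-1$, then $\tau=s\mu[\bu]$ satisfies
\begin{equation}\label{Jets}
\dt^j\tau|_{t=0}=\tau_j^\ini, \qquad \dt^j\bigl((\tau\bu)'+\bg\bigr)\big|_{t=0}=\bx_{j+2}^\ini \qquad (0\leq j\leq n-2).
\end{equation}
\end{lemma}

\begin{proof}
Radial functions $\bu_i\in H^{n-i}$, $0\leq i\leq l\leq n$, are always the values $\dt^i\bU|_{t=0}$ of a radial $\bU$ with $\|\bU\|_{\sC^n}\lesssim\sum_i\|\bu_i\|_{H^{n-i}}$.
To see this, extend $\bu_i$ to a radial element of $H^{n-i}(\mathbb{R}^4)$, take $\chi\in C_0^\infty(\mathbb{R})$ equal to $1$ near $0$, and define $\bU$ by its Fourier transform
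\[
\widehat{\bU}(\xi,t)=\chi\bigl(t\sqrt{1+|\xi|^2}\bigr)\sum_{i=0}^l\frac{t^i}{i!}\widehat{\bu}_i(\xi).
\]

Let $0\leq j\leq n-2$, and suppose that $\bx_i^\ini$ has been defined for $i\leq j+1$, with $\|\bx_i^{\ini\prime}\|_{H^{n-i}}\leq C(M_0)$.
For $j=0$ this is Lemma \ref{lem:lift}(i).
Let $\bu\in\sW^n$ be any radial function with $\dt^i\bu|_{t=0}=\bx_i^{\ini\prime}$ for $i\leq j+1$, and let $\tau=s\mu[\bu]$.
Differentiating \eqref{BVP} shows that the functions $\dt^i\tau|_{t=0}$, $i\leq j$, solve \eqref{RecTau}.
By Remark \ref{re:unique} they are its only solutions.
Hence \eqref{Jets} holds for this $j$, and \eqref{Id} gives
\[
\bx_{j+2}^{\ini\prime}=\dt^j\bigl(\mu[\bu]\Delta\bu+\bN[\bu]\bigr)\big|_{t=0}.
\]
Now take for $\bu$ the extension constructed above.
By \eqref{EstMu2} the expression in parentheses is bounded in $\sC^{n-2}$, so $\|\bx_{j+2}^{\ini\prime}\|_{H^{n-j-2}}\leq C(M_0)$.
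This completes the induction, and one more extension, with $l=n$, produces $\bU$.
\end{proof}

%-----------------------------------------------------------------------
\section{Linear problem}\label{sect:LP}
All data and solutions in this section are radial.
We study the scalar problem
\begin{equation}\label{LP}
\rho\ddot{v}-\Delta v=f \quad\mbox{in}\ Q, \qquad \dr v=b(t) \quad\mbox{on}\ \Gamma\times(0,T).
\end{equation}
The results will be applied to vector-valued functions one component at a time.

\subsection{Energy estimate}
The next lemma is the heart of the proof.
Its right-hand side contains no derivative of $b$, and $f$ carries a weight which vanishes at the center.

\begin{lemma}\label{lem:EE}
Suppose that $\rho\geq K^{-1}$ and $\|\rho\|_{C^1(\overline{Q})}\leq K$.
Every solution $v\in H^2(Q)$ of \eqref{LP} satisfies
\begin{equation}\label{EE}
\sE[v](t)\leq C(K)\Bigl(\sE[v](0)+\int_0^t\bigl(\|r^{\frac14}f\|_{L^2}^2+|b|^2\bigr)\dd t'\Bigr) \qquad (0\leq t\leq T).
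\end{equation}
\end{lemma}

\begin{proof}
If we regard \eqref{LP} as the definition of $f$ and $b$, both sides of \eqref{EE} are continuous on $H^2(Q)$.
So we may assume that $v$ is smooth.
The function $\phi=r^{3/2}v$ solves
\[
\rho\ddot{\phi}-\phi_{rr}+q\phi=r^{\frac32}f \quad (0<r<2), \qquad q=\frac{3}{4r^2}.
\]
Put $a=\kappa(\sqrt{r}-r)$ with $\kappa=\frac12K^{-1/2}$, and
\[
e=\tfrac12(\rho\dot{\phi}^2+\phi_r^2+q\phi^2), \qquad
J=\dot{\phi}\phi_r+\tfrac12a(\rho\dot{\phi}^2+\phi_r^2-q\phi^2).
\]
Multiplying the equation by $\dot{\phi}+a\phi_r$, we obtain
\begin{align}\label{Mult}
&\dt(e+a\rho\dot{\phi}\phi_r)-\dr J+a_re+\Bigl(\frac{a}{r}-a_r\Bigr)q\phi^2 \\
&\qquad=r^{\frac32}f(\dot{\phi}+a\phi_r)+\tfrac12(\dot{\rho}-a\rho_r)\dot{\phi}^2+a\dot{\rho}\dot{\phi}\phi_r. \nonumber
\end{align}
We integrate this over $0<r<2$ and examine the terms in turn.

Since $|a|\leq\kappa$, we have $|a\rho\dot{\phi}\phi_r|\leq\frac12e$.
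By $\phi_r=r^{3/2}v_r+\frac{3}{2r}\phi$ and \eqref{Trace}, the quantity $E=\int_0^2(e+a\rho\dot{\phi}\phi_r)\dd r$ is therefore comparable to $\sE[v]$, with constants depending on $K$.

The flux $J$ vanishes at $r=0$.
At $r=2$ we have $a<0$, so the term $\frac12a\rho\dot{\phi}^2$ absorbs the factor $\dot{\phi}$ of $\dot{\phi}\phi_r$.
With \eqref{Trace} this gives
\[
J|_{r=2}\leq C(K)(\phi_r^2+\phi^2)|_{r=2}\leq C(K)(|b|^2+E).
\]

In the interior, $a_r=\frac{\kappa}{2}r^{-1/2}-\kappa$ and $\frac{a}{r}-a_r=\frac{\kappa}{2}r^{-1/2}\geq0$.
The right-hand side of \eqref{Mult} is at most
\[
\tfrac{\kappa}{2}r^{-\frac12}e+C(K)\bigl(r^{\frac72}f^2+e\bigr),
\]
and the first of these terms cancels against $a_re$.
Altogether $\frac{\mathrm{d}}{\mathrm{d}t}E\leq C(K)(E+\|r^{1/4}f\|_{L^2}^2+|b|^2)$, and Gronwall's inequality gives \eqref{EE}.
\end{proof}

\subsection{Well-posedness of the linear problem}

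\begin{proposition}\label{prop:LP}
For $K,L\geq1$ there are constants $R_*(K)$ and $T_*(K,L)>0$ such that the following holds for $T\leq T_*$.
Suppose that $\rho$, $f$, $b$, and a function $U$ satisfy
\begin{gather}
\rho\geq K^{-1}, \qquad \|\rho\|_{C^{n-2}(\overline{Q})}+\|f\|_{\sC^{n-2}}+\|U\|_{\sC^n}\leq K, \label{HypK} \\
\|\dt^{n-1}\rho\|_{L^4}+\|r^{\frac14}\dt^{n-1}f\|_{L^2}+|\dt^{n-1}b|\leq L \quad\mbox{for a.e.}\ t, \label{HypL} \\
\dt^j(\rho\ddot{U}-\Delta U-f)|_{t=0}=0, \qquad \dt^j(\dr U|_\Gamma-b)|_{t=0}=0 \qquad (0\leq j\leq n-2). \label{HypC}
\end{gather}
Then \eqref{LP} has a unique solution $v\in\sC^n$ with $\dt^jv|_{t=0}=\dt^jU|_{t=0}$ for $0\leq j\leq n$, and $\|v\|_{\sC^n}\leq R_*(K)$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:EE}.
We construct $\dt^{n-1}v$ first and then integrate in time.

\medskip
\noindent
{\bf Step 1. Solutions of finite energy.}
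We claim that there is a linear map which assigns to
\[
(w_0,w_1,F,\beta)\in H^1\times L^2\times L^2(0,T;L_{1/4}^2)\times L^2(0,T)
\]
a function $w\in\sC^1$ with $(w,\dot{w})|_{t=0}=(w_0,w_1)$, such that \eqref{EE} holds for $(w,F,\beta)$ and
\begin{equation}\label{Weak}
\frac{\mathrm{d}}{\mathrm{d}t}(\rho\dot{w},\psi)-(\dot{\rho}\dot{w},\psi)+(\nabla w,\nabla\psi)=(F,\psi)+\beta\int_\Gamma\psi
\qquad (\psi\in H^1)
\end{equation}
as distributions on $(0,T)$.
By Lemma \ref{lem:EE} it suffices to find a solution in $H^2(Q)$ for a dense subspace of data.
So let $w_0,w_1$ be finite sums of radial Neumann eigenfunctions of $\Delta$, let $F\in C^1(\overline{Q})$, and let $\beta\in C_0^\infty(0,T)$.
After subtracting $\beta(t)r^2/4$ from $w$ we may assume that $\beta=0$.

Let $P_l$ be the orthogonal projection in $L^2$ onto the first $l$ radial eigenfunctions.
For large $l$, solve the ordinary differential equation $\ddot{z}=P_l(\rho^{-1}(\Delta z+F))$ in the range of $P_l$ with data $(w_0,w_1)$.
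Pairing it with $-2\Delta\dot{z}$ gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\bigl(\|\nabla\dot{z}\|_{L^2}^2+(\rho^{-1}\Delta z,\Delta z)\bigr)
=(\dt(\rho^{-1})\Delta z,\Delta z)+2(\nabla(\rho^{-1}F),\nabla\dot{z}).
\]
Thus $\nabla\dot{z}$ and $\Delta z$, and then $\ddot{z}$, are bounded in $L^\infty(0,T;L^2)$ independently of $l$.
By Lemma \ref{lem:radial}(ii), $z$ is bounded in $H^2(Q)$, and a weak limit is the desired solution.

\medskip
\noindent
{\bf Step 2. The differentiated equation.}
Let $v_j=\dt^jU|_{t=0}\in H^{n-j}$.
Given $w\in\sC^1$, define $v\in C^{n-1}([0,T];H^1)\cap C^n([0,T];L^2)$ by $\dt^{n-1}v=w$ and $\dt^jv|_{t=0}=v_j$ for $j\leq n-2$.
Put
\[
F_w=\dt^{n-1}f-\sum_{j=1}^{n-1}\binom{n-1}{j}(\dt^j\rho)\,\dt^{n+1-j}v.
\]
For $j\leq n-2$ the factor $\dt^j\rho$ is bounded.
In the term with $j=n-1$ both $\dt^{n-1}\rho$ and $\ddot{v}$ are bounded in $L^4$, because $n\geq3$.
Hence
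\[
\|r^{\frac14}F_w\|_{L^\infty(0,T;L^2)}\leq C(K,L)(1+\|w\|_{\sC^1}).
\]
Let $\Psi(w)$ be the function which Step 1 assigns to $(v_{n-1},v_n,F_w,\dt^{n-1}b)$.
The map $\Psi$ is affine, and
\[
\|\Psi(w)\|_{\sC^1}\leq C(K)+C(K,L)\sqrt{T}\,(1+\|w\|_{\sC^1}).
\]
For $T\leq T_*(K,L)$ it is therefore a contraction, and its fixed point satisfies $\|w\|_{\sC^1}\leq C(K)$.
The corresponding $v$ has $\dt^jv|_{t=0}=v_j$ for all $j\leq n$.

\medskip
\noindent
{\bf Step 3. Integration in time and regularity in space.}
For $\psi\in H^1$ the function
\[
\ell(t)=(\rho\ddot{v}-f,\psi)+(\nabla v,\nabla\psi)-b\int_\Gamma\psi
\]
belongs to $C^{n-2}([0,T])$.
Its derivatives of order at most $n-2$ vanish at $t=0$, by \eqref{HypC} and Green's formula.
Equation \eqref{Weak} for the fixed point says that its derivative of order $n-1$ is zero.
Hence $\ell=0$, which is the weak form of \eqref{LP}.

It remains to show that $v\in C^{n-k}([0,T];H^k)$, with norm at most $C(K)$, for $0\leq k\leq n$.
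Step 2 gives this for $k=0,1$.
If it holds for some $k\leq n-2$, then \eqref{HypK} bounds $\Delta v=\rho\ddot{v}-f$ in $C^{n-k-2}([0,T];H^k)$ by $C(K)$.
By Lemma \ref{lem:radial}(ii) it then holds for $k+2$.
\end{proof}

%-----------------------------------------------------------------------
\section{Proof of Theorem \ref{th:main}}\label{sect:Proof}

\subsection{Construction of the tangent vector}
Let $\bu$ be radial with $\|\bu\|_{\sW^n}\leq R$ and $\mu=\mu[\bu]\geq c_0$.
We associate with it the coefficients
\begin{equation}\label{Coef}
\rho=\frac1\mu, \qquad \bm{f}=\rho\bN[\bu], \qquad \bm{b}=\rho\bigl((\bg\cdot\bu)\bu-\bg\bigr)\big|_\Gamma.
\end{equation}
The first two lines of \eqref{Wave} then say that $\bu$ solves \eqref{LP} with its own coefficients.
We have
\begin{equation}\label{EstCoef}
\|\rho\|_{\sW^{n-1}(L^8)}+\|\bm{f}\|_{\sW^{n-1}(L_{1/4}^2)}+\|\bm{b}\|_{W^{n-1,\infty}(0,T)}\leq C(R,c_0).
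\end{equation}
Indeed, the bound for $\rho$ follows from the chain rule, \eqref{EstMu}, and \eqref{EstMu2}.
The bound for $\bm{f}$ follows from Lemma \ref{lem:prod}, as $\bm{f}$ is a polynomial in
\[
Z=(\rho,\mu,\nabla\mu,\bu,\dot{\bu},\nabla\bu)\in\sW^{n-1}.
\]
The bound for $\bm{b}$ follows from \eqref{Trace}, as $\mu,\bu\in W^{n-1,\infty}(0,T;H^1)$.

\begin{lemma}\label{lem:diff}
Let $\bu,\tilde{\bu},\bv,\tilde{\bv}$ be radial, with norms at most $R$ in $\sW^n$, and let $\mu[\bu],\mu[\tilde{\bu}]\geq c_0$.
Suppose that $\bv$ and $\tilde{\bv}$ solve \eqref{LP} with the coefficients of $\bu$ and $\tilde{\bu}$, respectively, and that $\sE[\bv-\tilde{\bv}](0)=0$.
Then
\[
\sE[\bv-\tilde{\bv}](t)\leq C(R,c_0)\int_0^t\sE[\bu-\tilde{\bu}](t')\dd t'.
\]
\end{lemma}

\begin{proof}
We mark the quantities belonging to $\tilde{\bu}$ with a tilde, put $d=\sE[\bu-\tilde{\bu}]^{1/2}$, and let constants depend on $R$ and $c_0$.
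The difference $\bv-\tilde{\bv}$ solves \eqref{LP} with coefficient $\rho$, forcing term $\bm{f}-\tilde{\bm{f}}-(\rho-\tilde{\rho})\dt^2\tilde{\bv}$, and boundary datum $\bm{b}-\tilde{\bm{b}}$.
By \eqref{LipMu} and \eqref{Trace},
\[
\|Z-\tilde{Z}\|_{L^2}+\|\rho-\tilde{\rho}\|_{L^4}+|\bm{b}-\tilde{\bm{b}}|\lesssim d.
\]
By Lemma \ref{lem:radial}(i), $|Z|+|\tilde{Z}|\lesssim r^{-\delta}$ for every $\delta>0$, so that $r^{1/4}|\bm{f}-\tilde{\bm{f}}|\lesssim|Z-\tilde{Z}|$.
Also $\dt^2\tilde{\bv}$ is bounded in $L^4$.
The forcing term is thus $O(d)$ in $L_{1/4}^2$, and Lemma \ref{lem:EE} applies.
\end{proof}

Now assume the hypotheses of Theorem \ref{th:main}, and let $\bU$ be as in Lemma \ref{lem:U}.
For $R\geq\|\bU\|_{\sC^n}$ consider
\[
S=\bigl\{\bu\in\sW^n\ \mbox{radial} : \|\bu\|_{\sW^n}\leq R, \ \ \dt^j\bu|_{t=0}=\bx_j^{\ini\prime}\ \ (0\leq j\leq n-1)\bigr\}.
\]
This set contains $\bU$.
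It is complete in the metric of $\sW^1$, because balls of $\sW^n$ are weak-$*$ compact and the initial values are weakly continuous on $H^n(0,T;L^2)$.

Let $\bu\in S$.
By \eqref{Jets} and the Leibniz formula,
\begin{equation}\label{Same}
\partial^\alpha\mu[\bu]=\partial^\alpha\mu[\bU], \qquad \partial^\alpha\bN[\bu]=\partial^\alpha\bN[\bU] \qquad\mbox{at}\ t=0 \quad (|\alpha|\leq n-2).
\end{equation}
By \eqref{EstMu2} for $\bU$, these values are bounded by $C(M_0)$ in $L^\infty$ and $L^2$, respectively.
Moreover, $\mu[\bu]|_{t=0}=\tau_0^\ini/s\geq2c_0$.
So \eqref{EstMu} and Lemma \ref{lem:time} give
\[
\mu[\bu]\geq2c_0-C(R)\sqrt{T}, \qquad
\|\mu[\bu]\|_{C^{n-2}(\overline{Q})}+\|\bN[\bu]\|_{\sC^{n-2}}\leq C(M_0)+C(R)\sqrt{T}.
\]
We require that $C(R)\sqrt{T}\leq\min\{1,c_0\}$.
Then $\mu[\bu]\geq c_0$, and the coefficients \eqref{Coef} and $\bU$ satisfy \eqref{HypK} with a constant $K=K(M_0,c_0)$ which does not depend on $R$.
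By \eqref{EstCoef} they satisfy \eqref{HypL} with $L=L(R,c_0)$.

To check \eqref{HypC}, apply \eqref{Id} and \eqref{Jets} to $\bU$.
For $0\leq j\leq n-2$ we get
\begin{align*}
\dt^j\bigl(\ddot{\bU}-\mu[\bU]\Delta\bU-\bN[\bU]\bigr)\big|_{t=0}&=\bx_{j+2}^{\ini\prime}-\bx_{j+2}^{\ini\prime}=\bm{0}, \\
\dt^j\bigl(\mu[\bU]\dr\bU-(\bg\cdot\bU)\bU+\bg\bigr)\big|_{\Gamma,\,t=0}&=\bx_{j+2}^\ini(1)=\bm{0}.
\end{align*}
The last equality is the compatibility condition of order $j+2\leq m-1$.
By the Leibniz formula these identities persist when the expressions in parentheses are divided by $\mu[\bU]$.
In view of \eqref{Same} and the definition of $S$, this gives \eqref{HypC}.

We now fix $R=\max\{K,R_*(K)\}$, and then take $T\leq T_*(K,L)$ small enough for the requirement above.
Proposition \ref{prop:LP} assigns to each $\bu\in S$ a solution $\Phi(\bu)\in S\cap\sC^n$ of \eqref{LP} with the coefficients \eqref{Coef}.
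By Lemma \ref{lem:diff}, $\Phi$ is a contraction in the metric of $\sW^1$ after one more reduction of $T$.
The final $T$ depends only on $m$, $M_0$, and $c_0$.
The fixed point $\bu=\Phi(\bu)$ belongs to $\sC^n$, solves \eqref{Wave}, and has $\mu=\mu[\bu]\geq c_0$.
By Lemma \ref{lem:mu}, $\mu\in\sC^{n-1}(W^{2,8/5})$.

\subsection{Existence and regularity of the solution}
Define
\[
\bx(s,t)=-\int_s^1\bu(\sigma,t)\dd\sigma, \qquad \tau=s\mu.
\]
Then \eqref{BC} and \eqref{SC} hold, and so does \eqref{IC}, because $\bx_0^\ini(1)=\bx_1^\ini(1)=\bm{0}$.
By \eqref{Id} and \eqref{Wave}, $\ddot{\bu}=(\tau\bu)''$ and $(\tau\bu)'|_{s=1}=-\bg$.
Integration over $(s,1)$ gives $\ddot{\bx}=(\tau\bx')'+\bg$.

\medskip
\noindent
{\bf The constraint.}
As in \cite[Section 7]{IT3}, we use the linear equation satisfied by $h=|\bu|^2-1$.
We have $h\in\sC^n$ by Lemma \ref{lem:prod}.
Taking the scalar product of \eqref{Wave} with $2\bu$ and using \eqref{Robin}, we find
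\[
\ddot{h}-\mu\Delta h=2\nabla\mu\cdot\nabla h+2(\Delta\mu)h \quad\mbox{in}\ Q, \qquad
\mu\dr h=2(\bg\cdot\bu)h \quad\mbox{on}\ \Gamma\times(0,T).
\]
Here $\nabla\mu$ is bounded, $\Delta\mu$ is bounded in $L^4$, and $\sE[h](0)=0$ by \eqref{CondID}.
Lemma \ref{lem:EE} and \eqref{Trace} give $\sE[h](t)\leq C\int_0^t\sE[h]\dd t'$, so $h=0$.
Thus $(\bx,\tau)$ solves \eqref{Eq}--\eqref{IC}.

\medskip
\noindent
{\bf Regularity of the position.}
Lemma \ref{lem:lift}(i) shows that $\bx\in C^j([0,T];X^{m-j})$ for $j\leq m-1$.
For $j=m$ we use $\ddot{\bx}=(s\mu\bu)'+\bg$.
By \eqref{Trace} it is enough to show that $\mu\bu\in C^{n-1}([0,T];H^1)$.
In the Leibniz formula, the term $\mu\,\dt^{n-1}\bu$ is continuous in $H^1$ since $\mu\in C^1(\overline{Q})$.
Every other term is a product of an element of $C([0,T];W^{1,8/3})$ and an element of $C([0,T];H^2)$.
Multiplication maps $W^{1,8/3}\times H^2$ continuously into $H^1$, because both spaces embed in $W^{1,8/3}\cap L^8$ and $\frac38+\frac18=\frac12$.
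Hence $\bx\in\sX_T^m$.

\medskip
\noindent
{\bf Regularity of the tension.}
We have
\[
\tau'|_{s=1}=-\bg\cdot\bu|_\Gamma\in C^{n-1}([0,T]), \qquad \tau''=\mu|\nabla\bu|^2-|\dot{\bu}|^2.
\]
By Lemma \ref{lem:prod}, $\tau''\in\sC^{n-1}$ if $m\geq5$, and $\tau''\in\sC^2(L_\epsilon^2)$ for every $\epsilon$ if $m=4$.
Apply Lemma \ref{lem:lift} to $\dt^j\tau'$ with $k=n-1-j$, for $0\leq j\leq n-1$.
This gives $\tau'\in\sX_T^{m-1,*}$ in the first case and $\tau'\in\sX_T^{3,*,\epsilon}$ in the second.

\subsection{Uniqueness}
Let $(\bx,\tau)$ now be any solution of \eqref{Eq}--\eqref{IC} with $\bx\in\sX_T^m$ and \eqref{SC}.
By Lemma \ref{lem:lift}(i), $\bu=\bx'$ belongs to $\sC^n$.
Since $\tau\bu=\int_0^s(\ddot{\bx}-\bg)\dd\sigma$ and $|\bu|=1$, the function $\tau(\cdot,t)$ lies in $C([0,1])\cap C^2((0,1])$.
Furthermore,
\[
\ddot{\bu}=(\tau\bu)'', \qquad (\tau\bu)'|_{s=1}=-\bg.
\]
Take the scalar product of these equations with $\bu$, and use $\bu\cdot\bu'=0$, $\bu\cdot\bu''=-|\bu'|^2$, and $\bu\cdot\ddot{\bu}=-|\dot{\bu}|^2$.
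The result is \eqref{BVP}, so $\tau=s\mu[\bu]$ by Remark \ref{re:unique}.
Hence $\mu[\bu]\geq c_0$, and $\bu$ solves \eqref{Wave} by \eqref{Id}.

If $(\tilde{\bx},\tilde{\tau})$ is a second such solution, we may apply Lemma \ref{lem:diff} with $\bv=\bu$, $\tilde{\bv}=\tilde{\bu}=\tilde{\bx}'$, and $R$ large.
Gronwall's inequality gives $\bu=\tilde{\bu}$, and therefore $(\bx,\tau)=(\tilde{\bx},\tilde{\tau})$.
This proves Theorem \ref{th:main}.
\hfill$\Box$

%-----------------------------------------------------------------------
\end{document}
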